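\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\HH{{\mathbb H}^3}
\def\la{\lambda}
\def\e{\varepsilon}
\def\p{\partial}
\def\cB{{\cal B}}
\def\cH{{\cal H}^g_H}
\def\cP{{\cal P}^g_H}
\def\cU{{\cal U}^g_H}
\def\cR{{\cal R}}
\def\cF{{\cal F}}
\def\cO{{\cal O}}
\def\BB{{\bf B}}
\def\re{{\rm Re}\,}

\begin{document}

\title{Constant mean curvature tori of arbitrary spectral genus\\ in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
We determine the closure of the set of smooth spectral curves of constant mean curvature tori in hyperbolic three-space, for each fixed mean curvature $H\neq\pm1$ and each spectral genus $g\geq3$. For $|H|<1$ the tori are those of Babich and Bobenko, which cross the sphere at infinity, and $g$ must be odd. The closure consists of the curves whose two quasimomenta are purely imaginary at the Sym point. We show that this set is non-empty and has dimension $2g-2$. In particular, Willmore tori with umbilic lines exist in every odd spectral genus $g\geq3$.

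\section{Introduction}

Finite-gap integration turns several problems of surface theory into questions about algebraic curves. The best known case is that of tori of constant mean curvature (CMC). After the examples of Wente \cite{Wente}, such tori were described by Pinkall and Sterling \cite{PS}, Hitchin \cite{Hitchin} and Bobenko \cite{Bob1,Bob2} in terms of a hyperelliptic spectral curve, whose genus is called the spectral genus. This description does not say which curves occur, because the conditions of periodicity are transcendental.

In $\R^3$, tori of every spectral genus $g\geq2$ exist by the work of Ercolani, Kn\"orrer and Trubowitz \cite{EKT} and Jaggy \cite{Jaggy}. Carberry \cite{Car} found minimal tori of arbitrary spectral genus in $S^3$. Carberry and Schmidt studied the closure of the set of spectral curves of tori. In $S^3$, with the mean curvature allowed to vary, they proved that it contains all smooth real curves \cite{CS1}. In $\R^3$ they showed that it lies in an explicit proper subset \cite{CS2}; see \cite{HOS} for a recent account.

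In hyperbolic space $\HH$ the Gauss equation of a surface of mean curvature $H$ reduces to
$$
w_{xx}+w_{yy}+\sinh w=0\quad(|H|>1),\hskip1.2cm w_{xx}+w_{yy}=\cosh w\quad(|H|<1).
$$
In the first case the closing conditions are given in \cite{Bob1,Bob2}, and analogs of the Wente tori were constructed in \cite{Walter,UY}. In the second case $\HH$ contains no closed surface. However, Babich and Bobenko \cite{BB} discovered that minimal surfaces can pass smoothly through the sphere at infinity and close up in $S^3=\HH\cup S^2\cup\HH$. The result is a Willmore torus with umbilic lines. For $0<|H|<1$ one obtains constrained Willmore tori in the same way \cite{HHN}.

To our knowledge, the closing conditions in $\HH$ have been solved only in low genus. Do such tori, and in particular the Willmore tori of Babich and Bobenko, exist in arbitrarily high spectral genus? Which curves are limits of their spectral curves? We answer both questions, keeping the mean curvature fixed.

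Let us state the results precisely. We may assume $H\geq0$, $H\neq1$. Define $\e=\pm1$ and $r\in(0,1]$ by
$$
H=\frac{1+\e r^2}{1-\e r^2},\qquad \e={\rm sign}(H-1),
$$
and put $\la^*=\e/\bar\la$. Note that $r^*\neq r$. Consider the curves
\begin{equation}
\Sigma:\quad \nu^2=\la\,a(\la),\qquad a(\la)=\prod_{m=1}^{2g}(\la-\la_m),
\label{curve}
\end{equation}
where the $\la_m$ are distinct, differ from $0$ and $r$, and are permuted by $*$ without fixed points. Let $\cH$ be the space of pairs $(\Sigma,\rho)$, where $\rho$ is an antiholomorphic involution of $\Sigma$ which covers $*$ and has no fixed points. For $H<1$ such an involution exists only if $g$ is odd. Denote by $\sigma$ the hyperelliptic involution and by $Q$ a point of $\Sigma$ over the Sym point $\la=r$.

The differentials
\begin{equation}
\Theta=\frac{b(\la)\,d\la}{\la\nu},\qquad \deg b\leq g+1,
\label{Theta}
\end{equation}
which have purely imaginary periods and satisfy $\overline{\rho^*\Theta}=\Theta$ form a real plane $\cB$. The closing conditions \cite{Bob2,BB,HHN}, up to passing to a finite covering of the torus, require that $\cB$ have a basis $\Theta_1,\Theta_2$ with
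\begin{equation}
\oint_\beta\Theta_k\in2\pi i\Z\quad\mbox{for all }\beta\in H_1(\Sigma,\Z),\hskip1cm
\int_{\sigma Q}^{Q}\Theta_k\in2\pi i\Z .
\label{closing}
\end{equation}
Let $\cP\subset\cH$ be the set of curves satisfying (\ref{closing}). It is contained in the closed set
$$
\cU=\Big\{(\Sigma,\rho)\in\cH:\ \re\int_{\sigma Q}^Q\Theta=0\ \mbox{ for all }\Theta\in\cB\Big\}.
$$

\begin{theorem}\label{main}
Let $H\geq0$, $H\neq1$ and $g\geq3$, with $g$ odd if $H<1$. Then $\cU$ is non-empty, it contains a dense real-analytic submanifold of dimension $2g-2$, and it coincides with the closure of $\cP$ in $\cH$.
\end{theorem}

\begin{corollary}\label{cor}
For each such $H$ and $g$ there are infinitely many immersed tori of mean curvature $H$ and spectral genus $g$, with pairwise different spectral curves. They lie in $\HH$ if $H>1$ and cross the sphere at infinity if $H<1$. In particular, Willmore tori with umbilic lines exist in every odd spectral genus $g\geq3$.
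\end{corollary}

We use the branch points as coordinates and differentiate the closing conditions by the Rauch formulas, in the form given by Kokotov and Korotkin \cite{KK}. This reduces the density of tori to the non-vanishing of one determinant on $\cU$. The main difficulty is that $\cU$ is transcendental and we do not know its components, so checking the determinant near one degenerate curve is not enough. Instead we compute the monodromy of the Zariski closure of an arbitrary piece of $\cU$, again from the Rauch formulas, and apply an Ax--Schanuel inequality from \cite{BCFN}. Inequalities of this type were used to find the rank of Betti maps in \cite{ACZ}.

In Section 2 we collect facts about real spectral curves and check that (\ref{closing}) gives immersed tori when $H<1$. In Section 3 we differentiate the closing conditions. Section 4 proves the non-degeneracy of the period map. In Section 5 we construct points of $\cU$ and finish the proof. Section 6 lists some remaining questions.

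\section{Spectral curves and closing conditions}

\subsection{Real curves and their differentials}

Let $\cR_n$ be the space of polynomials of degree at most $n$. Denote the ramification points over $\la_m,0,\infty$ by $P_m,P_0,P_\infty$. A function or differential is called odd if it changes sign under $\sigma$.

Since $a(\la^*)=a(0)\,\bar\la^{-2g}\,\overline{a(\la)}$, the two lifts of $*$ to $\Sigma$ are
\begin{equation}
\rho(\la,\nu)=\big(\la^*,\ \kappa\,\bar\nu\,\bar\la^{-g-1}\big),\qquad \kappa^2=\e\,a(0).
\label{rho}
\end{equation}
They are involutions exactly when $\e^{g+1}=1$. If the branch points are numbered so that $\la_{g+j}=\la_j^*$, then $\la_1,\dots,\la_g$ are local coordinates on $\cH$, which has real dimension $2g$.

The involution $\rho$ reverses the intersection form, so the $\rho$-invariant classes form a Lagrangian sublattice of $H_1(\Sigma,\Z)$. Choose a canonical basis $A_j,B_j$ such that the $A_j$ span this sublattice. Let $\cB_\C$ be the two-dimensional complex space of differentials (\ref{Theta}) with zero $A$-periods.

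If $\overline{\rho^*\Theta}=\Theta$, then $2\re\oint_\beta\Theta=\oint_{\beta+\rho\beta}\Theta$. Hence $\cB$ is a real form of $\cB_\C$. The map $\Theta\mapsto b(0)$ is an isomorphism $\cB\to\C$, because an element of $\cB$ with $b(0)=0$ is holomorphic and therefore zero. For $g\geq2$ every function of degree at most two on $\Sigma$ is even, so
\begin{equation}
\mbox{no non-zero differential (\ref{Theta}) is exact.}
\label{notexact}
\end{equation}

For $\Theta\in\cB$ the function $u_\Theta(P)=\frac12\re\int_{\sigma P}^P\Theta$ is single-valued, odd and harmonic outside $P_0,P_\infty$. Fix a path $\gamma$ from $\sigma Q$ to $Q$ and put $\gamma_\pm=\gamma\pm\rho\gamma$. Then
\begin{equation}
\int_{\gamma_+}\Theta=4u_\Theta(Q),\qquad \int_{\gamma_-}\Theta=2i\,{\rm Im}\int_\gamma\Theta .
\label{gammapm}
\end{equation}

\subsection{Tori crossing the sphere at infinity}

For $H>1$ every curve in $\cP$ is the spectral curve of an immersed torus in $\HH$ \cite{Bob1,Bob2}. For $H<1$ the construction is that of \cite{BB}. We recall it in terms of line bundles in order to check that branch points can be avoided.

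\begin{proposition}\label{tori}
Let $0\leq H<1$, $g\geq3$ and $(\Sigma,\rho)\in\cP$. Then $\Sigma$ is the spectral curve of a real-analytic immersion of a torus into $S^3=\HH\cup S^2\cup\HH$ which is not contained in $S^2$ and has mean curvature $\pm H$ outside $S^2$.
\end{proposition}

{\it Proof.}
Consider line bundles $L$ of degree $g+1$ with an antilinear lift $J$ of $\rho$ such that $J^2=-1$. They exist: the pull-back of $\cO(1)$ carries such a lift, and we can twist it by a $\rho$-invariant divisor of the even degree $g-1$. Let $T$ be a component of the set of these bundles. It is a totally real torus of dimension $g$ in ${\rm Pic}^{g+1}(\Sigma)$.

For $z\in\C$ let $\Theta_z\in\cB$ have principal part $d(z\la^{-1/2})$ at $P_0$. Let $V_z$ be the space of sections $\psi$ of $L$ outside $P_0,P_\infty$ for which $\psi\exp(-\int\Theta_z)$ is holomorphic at these two points. Then $V_z=H^0(L_z)$, where $z\mapsto L_z$ is a linear flow on $T$, and $J$ preserves $V_z$. By (\ref{closing}) the orbits of the flow are compact.

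We can choose $L$ so that
\begin{equation}
h^0(L(-2P_0))=0,\hskip1cm h^0(L_z(-3P_0))=0\quad\mbox{for all }z.
\label{generic}
\end{equation}
The first condition is generic in $T$. If $L\in T$ and $L(-3P_0)$ is effective, then so is $L(-3P_\infty)$. The variety of effective classes of degree $g-2$ is irreducible. It is not preserved by the non-zero translation $3P_0-3P_\infty\sim P_0-P_\infty$, since otherwise the theta divisor would be preserved too. Hence such $L$ form a subset of $T$ of real dimension at most $g-3$, and a generic orbit misses it.

The canonical bundle $K$ satisfies $K\otimes L_z^{-1}\cong\sigma^*L_z(-4P_0)$. So (\ref{generic}) and the Riemann--Roch theorem give $\dim V_z=2$ and $h^0(L_z(-P_0))=1$. Let $W$ be the direct image of $L$ on the $\la$-sphere. The four points over $r,r^*$ form a divisor equivalent to $4P_0$, so $V_z$ embeds into $W_r\oplus W_{r^*}$. Its image is a quaternionic line, that is, a point $f(z)$ of the conformal $4$-sphere.

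The bundle $W$ has trivial determinant. Fix a symplectic form on its fibres compatible with $J$. For $\psi,\psi'\in V_z$ the exponential factors cancel in $\psi\wedge\psi'$, which is therefore independent of $\la$. Thus $f(z)$ is Lagrangian for the difference of the forms on $W_r$ and $W_{r^*}$. The Lagrangian quaternionic lines form a round $S^3$. Those which meet $W_r$ form a sphere $S^2$. The others are graphs of maps $W_r\to W_{r^*}$, which correspond to definite unimodular Hermitian forms on $W_r$ and so fill two copies of $\HH$. By (\ref{generic}), $f(0)\notin S^2$.

Where $f\notin S^2$, a basis of $V_z$ gives a frame $\Psi(\la)$ of $W$ with
$$
\Psi^{-1}d\Psi=\la^{-1}\Phi\,dz+\alpha+\la\,\tilde\Phi\,d\bar z ,
$$
where $\alpha$ does not depend on $\la$ and $\Phi,\tilde\Phi$ are nilpotent. Then $f=\Psi(r^*)\Psi(r)^{-1}$ is the Sym--Bobenko formula \cite{Bob2} for a surface of mean curvature $\pm(r^*+r)/(r^*-r)=\pm H$.

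Suppose that $df$ vanishes on a non-zero real vector at $z$. Take a non-zero $\psi\in H^0(L_z(-P_\infty))$, extend it to a local section of $V$, and let $\dot\psi$ be its derivative along this vector. Then $\dot\psi\in H^0(L_z(P_0))$, with a pole at $P_0$ unless $\psi$ vanishes there. By assumption $\dot\psi$ agrees over $r$ and $r^*$ with an element of $V_z$. The difference is a section of a bundle isomorphic to $L_z(-3P_0)$, so it is zero. Thus $\psi$ vanishes at both $P_0$ and $P_\infty$, and so does $J\psi$. This contradicts $h^0(L_z(-P_0))=1$, so $f$ is an immersion.

Finally, let $\Theta_k=\Theta_{z_k}$ and $h_k=\int_{P_1}\Theta_k$. By (\ref{closing}), multiplication by $e^{2h_k}$ maps $V_z$ onto $V_{z+2z_k}$ and is the identity over $r$ and $r^*$. Hence $f$ has the periods $2z_1,2z_2$. The eigenvalues of the monodromy of $\Psi$ are $e^{\pm2h_k}$, so the spectral curve is $\Sigma$.
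$\Box$

\medskip
Since $\HH$ contains no closed surface with $|H|<1$, the torus does meet $S^2$. For $H=0$ it is a Willmore torus, and its intersection with $S^2$ consists of umbilic lines \cite{BB}.

\section{Variation of the closing conditions}

From now on $g\geq3$.

\subsection{Variational formulas}

We now let all branch points move independently. Let $S$ be the smooth algebraic variety of tuples of $2g$ distinct points $\la_m\in\C\setminus\{0,r,r^*\}$, together with a choice of points $Q,Q'$ of (\ref{curve}) over $r,r^*$. Locally $\cH$ is a totally real submanifold of $S$ of maximal dimension, on which $Q'=\rho Q$. Near a given real curve we carry along the cycles $A_j,B_j$ and the paths $\gamma_\pm$ by continuity. The space $\cB_\C$ is then defined at all nearby points of $S$.

Let $v_j$ be the normalized holomorphic differentials and $\BB(P,R)$ the Bergman kernel with zero $A$-periods. Differentials are evaluated at $P_m,P_0,P_\infty$ in the local parameters $\sqrt{\la-\la_m}$, $\la^{1/2}$, $\la^{-1/2}$. In particular, $\cB_\C$ is spanned by $\BB(\cdot,P_0)$ and $\BB(\cdot,P_\infty)$. Let $\p_m=\p/\p\la_m$, taken at fixed $\la(P)$ and $\la(R)$. The Rauch formula (\cite{Rauch,Fay}; see \cite[Section 3.1]{KK} for this form) states that
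$$
\p_m\BB(P,R)=\tfrac12\,\BB(P,P_m)\,\BB(R,P_m).
$$

For a cycle or a path $l$ whose endpoints have fixed projections, put $\omega_l(P)=\int_l\BB(P,\cdot)$. Thus $\omega_{A_j}=0$ and $\omega_{B_j}=2\pi i\,v_j$. If $\phi$ is one of the $v_j$, or an element of $\cB_\C$ with constant principal parts, then
\begin{equation}
\p_m\phi=\tfrac12\,\phi(P_m)\,\BB(\cdot,P_m),\hskip1cm
\p_m\int_l\phi=\tfrac12\,\phi(P_m)\,\omega_l(P_m).
\label{rauch}
\end{equation}
For a rational function $F$ regular at the $\la_m$ introduce the covector
$$
[F]=\sum_{m=1}^{2g}\frac{F(\la_m)}{\la_m\,a'(\la_m)}\,d\la_m .
$$
If $\phi=F_1\,d\la/\nu$ and $\omega_l=F_2\,d\la/\nu$, the second formula in (\ref{rauch}) reads
\begin{equation}
d\int_l\phi=2\,[F_1F_2].
\label{cov}
\end{equation}

Take a basis $\Theta_1,\Theta_2$ of $\cB$ with constant principal parts and put $f_k=\int_{\gamma_+}\Theta_k$. These functions are holomorphic on a neighbourhood in $S$ and real on $\cH$. By (\ref{gammapm}), $\cU$ is the real part of the set $f_1=f_2=0$.

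The differential $\omega=\omega_{\gamma_+}$ is odd and has simple poles at the four points over $r,r^*$. We have $\int_{\gamma_+}\BB(\cdot,P_0)=\omega(P_0)$, and similarly at $P_\infty$. So the equations $f_1=f_2=0$ say that $\omega$ vanishes at $P_0$ and $P_\infty$. On this set, therefore,
\begin{equation}
\omega=\frac{\la\,c(\la)\,d\la}{q(\la)\,\nu},\qquad q=(\la-r)(\la-r^*),\qquad 0\neq c\in\cR_{g-1},
\label{omega}
\end{equation}
and (\ref{cov}) gives
\begin{equation}
df_k=2\,[\,c\,b_k/q\,].
\label{df}
\end{equation}

\subsection{Regular points}

Call a point of $\cU$ regular if $df_1$ and $df_2$ are independent there. Near such a point $\cU$ is a manifold of dimension $2g-2$.

\begin{lemma}\label{regular}
Regular points are dense in $\cU$.
\end{lemma}

{\it Proof.}
At a non-regular point choose the basis so that $df_1=0$. By (\ref{df}), $a$ divides $cb_1$. Comparing degrees we get $cb_1={\rm const}\cdot a$ and $\deg b_1=g+1$. This determines $b_1$ up to a factor, so $df_2\neq0$.

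Let $I$ be the set of the $g+1$ indices $m$ with $b_1(\la_m)=0$. These roots are simple and are permuted by $*$, and $\omega(P_m)\neq0$ for $m\in I$. By (\ref{rauch}), $\p_n\Theta_1=0$ for $n\in I$, and
$$
\p_n\p_mf_1=\tfrac12\,\omega(P_m)\,\p_n\big(\Theta_1(P_m)\big),\qquad m,n\in I.
$$
This vanishes for $n\neq m$. For $n=m$ write $\Theta_1=d(\theta_0x+\theta_1x^3+\dots)$ with $x=\sqrt{\la-\la_m}$. At our point $\theta_0=0$ and $\theta_1\neq0$, and the equation $\p_m\Theta_1=0$ gives $\p_m\theta_0=\frac32\theta_1\neq0$.

So the Hessian of $f_1$ in the variables indexed by $I$ is diagonal and non-degenerate. On $\cH$ each pair $\la_m,\la_m^*$ contributes a form $\re(k_m\,d\la_m^2)$ with $k_m\neq0$, of signature $(1,1)$. There are at least two such pairs. Hence the Hessian remains indefinite on the tangent space of the smooth hypersurface $\{f_2=0\}\subset\cH$.

Choose coordinates $y$ on this hypersurface centred at our point, and an isotropic vector $y_0$ which is not in the kernel of the Hessian. The function $t^{-2}f_1(ty)$ is smooth near $(t,y)=(0,y_0)$, vanishes there, and has non-zero differential in $y$. The implicit function theorem gives regular points of $\cU$ for all small $t\neq0$.
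$\Box$

\subsection{The period map}

By (\ref{notexact}) the linear map
$$
\cB\to\R^{g+1},\qquad
\Theta\mapsto\frac1{2\pi i}\Big(\oint_{B_1}\Theta,\ \dots,\ \oint_{B_g}\Theta,\ \int_{\gamma_-}\Theta\Big)
$$
is injective. Its image defines a local map $\Pi$ from $\cU$ to the Grassmannian ${\rm Gr}(2,\R^{g+1})$, which has dimension $2g-2$. By (\ref{gammapm}), a point of $\cU$ lies in $\cP$ if and only if its image under $\Pi$ is a rational plane.

Let $\Delta$ be the determinant of the linear map
\begin{equation}
\cR_{g-1}\oplus\cR_{g-1}\oplus\C\to\cR_{2g},\qquad (p_1,p_2,t)\mapsto b_1p_1+b_2p_2+ta .
\label{Delta}
\end{equation}
It is locally a holomorphic function on $S$, and its vanishing does not depend on the basis of $\cB_\C$. The next argument is the standard one for isoperiodic deformations \cite{GS,CS1,HOS}.

\begin{lemma}\label{period}
At a regular point of $\cU$ where $\Delta\neq0$, the map $\Pi$ is a local diffeomorphism.
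\end{lemma}

{\it Proof.}
Let $\xi=\sum\xi_m\p_m$ be tangent to $\cU$ and lie in the kernel of $d\Pi$. We can vary the basis of $\cB$ along $\xi$ so that the integrals of $\Theta_k$ over all cycles and over $\gamma_\pm$ are stationary.

The derivatives $\dot\Theta_k$ are then exact and odd, with poles of order at most two at the ramification points. So $\dot\Theta_k=d(e_k/\nu)$ with $e_k\in\cR_{g+1}$. The conditions on $\gamma_\pm$ give $e_k=q\tilde e_k$ with $\tilde e_k\in\cR_{g-1}$. Comparing the leading terms at $P_m$ we find
$$
\la_m\,e_k(\la_m)=-\xi_m\,b_k(\la_m).
$$
Hence $b_1\tilde e_2-b_2\tilde e_1$ vanishes at all $\la_m$ and is a constant multiple of $a$.

Since (\ref{Delta}) is injective, $\tilde e_1=\tilde e_2=0$. Since it is surjective, $a,b_1,b_2$ have no common root. Therefore $\xi=0$.
$\Box$

\section{Non-degeneracy of the period map}

Fix a regular point $s_0\in\cU$. Let $U$ be a small ball around $s_0$ in the complex manifold $\{f_1=f_2=0\}\subset S$. Let $Y$ be the smooth part of the Zariski closure of $U$ in $S$. It is an irreducible variety, and $U\cap Y$ is open, dense and connected in $U$. Our aim is to show that $\Delta$ does not vanish identically on $U$.

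\subsection{Monodromy}

Let $\Gamma$ be the subgroup of $H_1(\Sigma,\{Q,\sigma Q,Q',\sigma Q'\};\Z)$ generated by $H_1(\Sigma,\Z)$ and $\gamma_+$. These groups form a local system on $S$. Its monodromy preserves the intersection form on $H_1(\Sigma)$ and the boundary of $\gamma_+$, so it lies in
$$
G={\rm Sp}(2g,\C)\ltimes\C^{2g}.
$$

We use two standard consequences of the theorem of the fixed part; see \cite{Andre} and \cite[Section 3]{Moonen}. Both hold for algebraic families over any smooth connected base.
\begin{enumerate}
\item[(a)] Let $\mathfrak m$ be the Lie algebra of the Zariski closure of the monodromy on $H^1(\Sigma)$. At every point $\mathfrak m$ is a Hodge substructure of ${\rm End}\,H^1(\Sigma)$, and the differential of the matrix of $B$-periods takes values in $\mathfrak m^{-1,1}$.
\item[(b)] The monodromy invariants of $\Gamma$ form a mixed Hodge substructure. In particular, if they have rank one and are spanned by a class with non-zero boundary, then all holomorphic differentials have zero integral over this class.
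\end{enumerate}

\begin{lemma}\label{monodromy}
The monodromy of $\Gamma$ over $Y$ is Zariski dense in $G$.
\end{lemma}

{\it Proof.}
{\it Step 1: the field $E=\sum\la_m\p_m$ is not everywhere tangent to $U$.}
Otherwise $U$ is locally invariant under $\la_m\mapsto t\la_m$. Rescaling $\la$ identifies the curves of such an orbit, preserves $\cB_\C$, and moves $Q,Q'$ to points over $r/t$, $r^*/t$. Differentiating the identity $\int_{\gamma_+}\Theta=0$ in $t$, we see that $b/\nu$ takes opposite values at these two points. So the rational function $b^2/(\la a)$ is invariant under $\la\mapsto(r^*/r)\la$. If $b(0)\neq0$, it has a simple pole at the origin, and this forces $r^*=r$, a contradiction.

\smallskip
{\it Step 2: the monodromy on $H^1(\Sigma)$ is dense in ${\rm Sp}(2g,\C)$.}
Choose $s\in U\cap Y$ at which $E$ is not tangent to $U$. The map $F\mapsto[F]$ is injective on $\cR_{2g-2}$. Its image annihilates $E$, because $\sum F(\la_m)/a'(\la_m)=0$. The conormal space of $U$ is two-dimensional and does not annihilate $E$. Hence there is a non-zero $F_0\in\cR_{2g-2}$ such that every $F\in\cR_{2g-2}$ with $[F]$ conormal to $U$ at $s$ is a multiple of $F_0$.

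Identify holomorphic differentials $p\,d\la/\nu$ with $p\in\cR_{g-1}$. Regard $\mathfrak p=\mathfrak m^{-1,1}$ as a space of symmetric bilinear forms on $\cR_{g-1}$. By (\ref{cov}) and (a), $\mathfrak p$ contains all forms
\begin{equation}
(p_1,p_2)\mapsto\ell(p_1p_2),\qquad \ell\in\cR_{2g-2}^*,\quad \ell(F_0)=0 .
\label{hankel}
\end{equation}
One of these has rank one. Indeed, take for $\ell$ the value at a root of $F_0$, or the coefficient of $\la^{2g-2}$ if $\deg F_0<2g-2$.

Write the forms as symmetric matrices in an orthonormal basis of holomorphic differentials. For $X,X'\in\mathfrak p$ we have $2X\bar X'X=[[X,\bar X'],X]\in\mathfrak p$. Let $C$ be the set of $u\in\C^g$ with $uu^T\in\mathfrak p$; we have seen that $C\neq\{0\}$. Taking $X'=uu^T$ we find that $C$ contains the linear space $\mathfrak p\bar u$ for every $u\in C$.

For $u\neq0$ let $p_u$ be the polynomial with coordinates $\bar u$. By (\ref{hankel}), a polynomial $p$ annihilating $\mathfrak p\bar u$ satisfies $p\,p_u\in\C F_0$. Thus $\mathfrak p\bar u$ has codimension at most one, and equals $\C^g$ unless $p_u$ divides $F_0$. So $C$ contains a subspace of dimension at least $g-1\geq2$. Up to scalars $F_0$ has finitely many divisors, so this subspace contains a vector $u\neq 0$ for which $p_u$ does not divide $F_0$. Therefore $C=\C^g$, and $\mathfrak p$ consists of all symmetric matrices. Together with $\bar{\mathfrak p}$ it generates $\mathfrak{sp}(2g,\C)$.

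\smallskip
{\it Step 3: the translation part.}
By Step 2 the Zariski closure of the monodromy either contains $\C^{2g}$ or meets it trivially. In the first case we are done. In the second it is isomorphic to ${\rm Sp}(2g,\C)$ and acts completely reducibly on $\Gamma\otimes\C$. The invariants then have rank one and are spanned by a class
$$
\hat\gamma=n\gamma_++\beta,\qquad n\neq0,\quad\beta\in H_1(\Sigma,\Z).
$$
By (b), $\int_{\hat\gamma}v_j=0$ on $U\cap Y$, and hence on $U$.

At the real point $s_0$ the integrals over $\rho\hat\gamma$ vanish too. Since $\rho\gamma_+=\gamma_+$, all holomorphic periods of $\beta-\rho\beta$ are zero. So $\beta=\rho\beta$ is a combination of $A$-cycles, and $\omega_{\hat\gamma}=n\omega$. Now (\ref{cov}) and (\ref{omega}) show that $[\la\,c\,p/q]$ is conormal to $U$ at $s_0$ for every $p\in\cR_{g-1}$. For $p\neq0$ this covector is non-zero, because $\deg(cp)<2g$. So the conormal space has dimension at least $g\geq3$, a contradiction.
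$\Box$

\subsection{Zeros of the determinant}

We need the following case of the Ax--Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. We reproduce their argument, since it is short.

\begin{lemma}\label{AS}
Let $G$ be a connected complex linear algebraic group whose Lie algebra satisfies $[\mathfrak g,\mathfrak g]=\mathfrak g$. Let $\cF\to Y$ be an algebraic principal $G$-bundle over a smooth irreducible variety, with a flat algebraic connection whose monodromy is Zariski dense. Let $\tilde U$ be a connected complex submanifold of a flat local section whose projection is Zariski dense in $Y$. Then the Zariski closure $Z$ of $\tilde U$ satisfies $\dim Z\geq\dim\tilde U+\dim G$.
\end{lemma}

{\it Proof.}
Let $\vartheta$ be the connection form. Pass to a smooth Zariski open subset of $Z$ on which $\vartheta$ has constant rank, and put $\mathfrak h_x=\vartheta(T_xZ)$. By flatness, vector fields on $Z$ lying in $\ker\vartheta$ preserve $\vartheta$. So $\mathfrak h_x$ is constant along $\tilde U$, and by Zariski density it is a constant subspace $\mathfrak h$. The flatness equation shows that $\mathfrak h$ is a subalgebra.

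The monodromy of the pull-back of $\cF$ to $Z$ is conjugate into the connected Lie subgroup with Lie algebra $\mathfrak h$. Since $Z\to Y$ is dominant, the image of $\pi_1(Z)$ has finite index in $\pi_1(Y)$. So this subgroup is Zariski dense in $G$. A Lie algebra and its algebraic hull have the same derived algebra, whence $\mathfrak h\supset[\mathfrak g,\mathfrak g]=\mathfrak g$. Finally, $\ker\vartheta$ has dimension at least $\dim\tilde U$.
$\Box$

\begin{proposition}\label{nondeg}
The determinant $\Delta$ does not vanish identically on $U$.
\end{proposition}

{\it Proof.}
The dual of $\Gamma\otimes\C$ is the space of odd differentials of the second kind, regular over $r$ and $r^*$, modulo differentials of odd functions $\varphi$ with $\varphi(Q)+\varphi(Q')=0$. These spaces form an algebraic vector bundle with its Gauss--Manin connection.

Let $\cF\to Y$ be the bundle of bases $(A'_j,B'_j,\gamma')$ of $\Gamma\otimes\C$ such that $A'_j,B'_j$ is a canonical basis of $H_1(\Sigma,\C)$ and $\gamma'$ has the same boundary as $\gamma_+$. It is a flat algebraic principal $G$-bundle, and the Lie algebra of $G$ equals its derived algebra. The basis $(A_j,B_j,\gamma_+)$ lifts $U\cap Y$ to a horizontal submanifold $\tilde U$. By Lemmas \ref{monodromy} and \ref{AS}, its Zariski closure $Z$ satisfies
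\begin{equation}
\dim Z\geq\dim G+2g-2 .
\label{lower}
\end{equation}

Let $\cF^\circ$ be the Zariski open set on which the matrix of $A'$-periods of holomorphic differentials is invertible. It contains $\tilde U$. On $\cF^\circ$ the differentials (\ref{Theta}) with zero $A'$-periods form a plane $\cB'$ which depends algebraically on the point. So the equation $\Delta=0$ defines an algebraic subset of $\cF^\circ$.

We claim that this subset contains no fibre of $\cF^\circ$. On a given curve take
$$
b_1=1,\qquad b_2=\la^g(\la+t).
$$
By (\ref{notexact}) the corresponding differentials span a plane in $H^1(\Sigma,\C)$ which meets $H^{1,0}$ trivially. Each of them vanishes at the pole of the other, so their cup product is zero. The plane therefore lies in a Lagrangian subspace transverse to $H^{1,0}$, and it equals $\cB'$ for a suitable point of the fibre. Writing $a=\sum a_j\la^j$, we get from (\ref{Delta})
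$$
\Delta=\pm\sum_{j=g}^{2g}a_j(-t)^{j-g}.
$$
This is non-zero for generic $t$, which proves the claim.

Suppose now that $\Delta=0$ on $U$. Then $Z\cap\cF^\circ$ lies in the set
$$
\Delta=0,\qquad \int_{\gamma'}\Theta=0\quad\mbox{for all }\Theta\in\cB'.
$$
The first equation is a non-trivial condition on $A'_j,B'_j$. For fixed $A'_j,B'_j$, the other two are independent affine conditions on $\gamma'$, by (\ref{notexact}). So this set has codimension at least three in every fibre, and
$$
\dim Z\leq\dim Y+\dim G-3\leq\dim G+2g-3 .
$$
This contradicts (\ref{lower}).
$\Box$

\section{Existence in every genus}

\begin{proposition}\label{exist}
Under the assumptions of Theorem \ref{main} the set $\cU$ is non-empty.
\end{proposition}

{\it Proof.}
We add small handles to a curve of genus $0$ or $1$ and move one of them across the Sym point. Write $g=g_0+2n$ with $g_0\in\{0,1\}$ and $n\geq1$. Define $\Sigma_0$ by $\nu_0^2=\la a_0(\la)$, with the involution (\ref{rho}) for $\kappa=\kappa_0$, as follows.
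\begin{itemize}
\item If $g_0=0$, so that $\e=1$, take $a_0=1$, $\kappa_0=-1$ and $h=\nu_0-1/\nu_0$.
\item If $g_0=1$, take $a_0=(\la-e)(\la-\e/e)$, $\kappa_0=\e$ and $h=\nu_0/\la$. Here $r<e<1$ for $\e=1$, and $0<e<r$ for $\e=-1$.
\end{itemize}
In each case the involution has no fixed points and $a_0(r)>0$. The differential $dh$ belongs to the plane $\cB_0$ of $\Sigma_0$, and its polynomial $b$ is real. The function $h$ is odd, and its values over $r$ are real and non-zero.

Let $x_1$ range over a short interval $[r-\eta,r+\eta]$. Fix real $x_2,\dots,x_n$ so that the points $x_j,x_j^*$ stay distinct from each other and from the branch points of $\Sigma_0$, and so that $x_j\neq r,r^*$ for $j\geq2$. For small $\delta>0$ put $\alpha_j=x_j+i\delta$ and
$$
a=a_0\prod_{j=1}^n(\la-\alpha_j)(\la-\bar\alpha_j)(\la-\alpha_j^*)(\la-\bar\alpha_j^*),\qquad \kappa=\e^n\kappa_0 .
$$
This defines a point of $\cH$. The polynomial $a$ is real and $a(r)>0$. We take $Q=(r,\sqrt{ra(r)})$ with the positive root.

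Let $\Theta_1,\Theta_2\in\cB$ be normalized by $b_1(0)=1$ and $b_2(0)=i$. The involution $\tau(\la,\nu)=(\bar\la,\bar\nu)$ commutes with $\rho$. By uniqueness $\overline{\tau^*\Theta_2}=-\Theta_2$, so $u_{\Theta_2}\circ\tau=-u_{\Theta_2}$. Since $\tau Q=Q$, we have $u_{\Theta_2}(Q)=0$ for all $x_1$ and $\delta$. It remains to find a zero of $u_{\Theta_1}(Q)$.

Fix $x_1=r\pm\eta$ and let $\delta\to0$. Outside small discs around $x_j,x_j^*$, the curve $\Sigma$ is identified with $\Sigma_0$, compatibly with the involutions. In the limit this identification is
\begin{equation}
\nu=\nu_0\prod_{j=1}^n(\la-x_j)(\la-x_j^*).
\label{ident}
\end{equation}

Rescale $b_1$ by a positive factor to have unit norm, and pass to a convergent subsequence. The differentials and their harmonic functions $u$ converge locally uniformly away from the points over $0,\infty,x_j,x_j^*$. The maximum principle on the preimages in $\Sigma$ of fixed small discs shows that the limit of $u$ is bounded near the points over $x_j,x_j^*$. So the limit differential is regular there and is a non-zero element of $\cB_0$. In particular, the limit polynomial does not vanish at $\la=0$.

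It follows that $\Theta_1$, with its original normalization, converges to the element of $\cB_0$ whose polynomial takes the value $\prod(x_jx_j^*)^{-1}=\e^n$ at the origin. This is a non-zero real multiple of $dh$, and the multiple is the same for both positions of $x_1$.

On the other hand, the product in (\ref{ident}) has opposite signs at $\la=r$ for $x_1=r-\eta$ and $x_1=r+\eta$. So $Q$ tends to different points of $\Sigma_0$ over $r$ in the two cases. Since $h$ is odd, for small $\delta$ the values of $u_{\Theta_1}(Q)$ at the two ends of the interval have opposite signs. Hence it vanishes for some intermediate $x_1$.
$\Box$

\medskip
{\it Proof of Theorem \ref{main}.}
The set $\cU$ is closed and contains $\cP$. It is non-empty by Proposition \ref{exist}. By Lemma \ref{regular} its regular points form a dense submanifold of dimension $2g-2$.

Near a regular point, $\cU$ is a totally real submanifold of maximal dimension in $U$. So by Proposition \ref{nondeg} the points with $\Delta\neq0$ are dense in it. At these points $\Pi$ is a local diffeomorphism by Lemma \ref{period}. Rational planes are dense in the Grassmannian, so $\cP$ is dense in $\cU$.
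$\Box$

\medskip
Since $2g-2>0$, the set $\cP$ is infinite. Corollary \ref{cor} follows from \cite{Bob1,Bob2} for $H>1$ and from Proposition \ref{tori} for $H<1$.

\section{Summary and outlook}

For every mean curvature $H\neq\pm1$ and every admissible genus $g\geq3$, the only obstruction to approximating a smooth spectral curve by those of tori in $\HH$ is that the quasimomenta must be purely imaginary at the Sym point. This condition can always be met. For $H=0$ this gives Willmore tori with umbilic lines in every odd spectral genus $g\geq3$.

Some questions remain. Lemma \ref{monodromy} uses $g\geq3$, so the density statement for $g=2$, $H>1$ is not covered, although Proposition \ref{exist} holds there with the same proof. We have not treated singular spectral curves, or curves branched at the Sym point. It would also be interesting to count the components of $\cU$, and to find the least Willmore energy of a Babich--Bobenko torus of given spectral genus.

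\end{document}
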